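\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{{\mathbb Z}}
\newcommand\geol{\Gamma}
\newcommand\geos{\gamma}
\newcommand\geocl{{\widetilde\Gamma}}
\newcommand\geocs{{\widetilde\gamma}}
\newcommand\cA{{\mathcal A}}
\newcommand\cR{{\mathcal R}}
\newcommand\cZ{{\mathcal Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Conjugacy geodesics and buildings]{Conjugacy geodesics in periagroups and groups acting on buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciobanu and Hermiller showed that graph products preserve regularity of the
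geodesic and geodesic conjugacy languages, and that direct and free products
preserve rationality of the associated growth series. We prove both closure
properties for a class of products containing all graph products, all Coxeter
groups, all periagroups, and all groups acting simply transitively on the
chambers of a locally finite building. The conditions that we obtain for
regularity are necessary as well as sufficient. We also show that every
chamber-transitive lattice of a locally finite building has a regular geodesic
conjugacy language.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a group with a finite inverse-closed generating set $X$. We write
$l(y)$ for the length of a word $y\in X^*$, $|g|$ for the word length of
$g\in G$, and $|g|_c$ for the least length of a conjugate of $g$. The
{\em geodesic language} and the {\em geodesic conjugacy language} are
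\[
\geol(G,X):=\{y\in X^*\mid l(y)=|y|\},\qquad
\geocl(G,X):=\{y\in X^*\mid l(y)=|y|_c\}.
\]
Summing $z^{l(y)}$ over these languages gives the {\em geodesic growth series}
$\geos(G,X)$ and the {\em geodesic conjugacy growth series} $\geocs(G,X)$.

Loeffler, Meier and Worthington~\cite{lmw} proved that regularity of $\geol$
passes to graph products, and that rationality of $\geos$ passes to direct and
free products. Ciobanu and Hermiller introduced $\geocl$ and $\geocs$. Their
main theorem \cite[Theorem~3.1]{ch} says that if $\geol$ and $\geocl$ are regular
for each vertex group of a graph product, then both are regular for the product.
They obtained the corresponding statement on rationality for direct and free
products \cite[Theorem~3.8]{ch}, and proved that $\geocl$ is regular for an
amalgam of two finite groups \cite[Proposition~3.11]{ch}.

Regularity of $\geocl$ has since been established by Ciobanu, Hermiller, Holt and
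Rees~\cite{chhr} for hyperbolic groups and, with suitable generators, for
virtually abelian groups, Artin groups of extra-large type and homogeneous
Garside groups. There are further results for relatively hyperbolic
groups~\cite{ac}, for certain finite extensions of graph products~\cite{crowe},
and for dihedral Artin groups~\cite{cc}. These results do not cover general
Coxeter groups, although regularity of $\geol$ for them goes back to Brink and
Howlett~\cite{bh}. Nor do we know of a rationality theorem for general graph
products that assumes only rationality for the vertex groups.

In this paper we extend the three results of~\cite{ch} using buildings. Let
$(W,S)$ be a Coxeter system with $S$ finite and Coxeter matrix $(m_{st})$. All
actions on buildings will be type-preserving. Suppose that $G$ acts simply
transitively on the chambers of a building of type $(W,S)$, and let $G_s$ be the
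stabilizer of the $s$-panel of a base chamber. We call $G$ a {\em building
product} of the {\em vertex groups} $G_s$. Let $X_s\subseteq G_s\setminus\{1\}$
be a finite inverse-closed generating set of $G_s$, and put $X:=\bigcup_sX_s$.
The product is {\em admissible} if $S$ has a partition $S_f\sqcup S_r$ such that
\begin{itemize}
\item[(f)] for $s\in S_f$, the group $G_s$ is finite and $X_s=G_s\setminus\{1\}$;
\item[(r)] for $s\in S_r$ and $t\ne s$, either $m_{st}=\infty$, or $m_{st}=2$ and
$[G_s,G_t]=1$.
\end{itemize}
We write $\geol_s,\geocl_s,\geos_s,\geocs_s$ for the languages and series of
$(G_s,X_s)$.

Graph products form the case $S=S_r$ (see~\cite{davis}). The case $S=S_f$
consists of all groups acting simply transitively on the chambers of a locally
finite building. It includes the Coxeter groups, and lattices of thick Euclidean
buildings such as those of~\cite{ronan}. Between these cases lie Genevois's
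{\em periagroups}~\cite{gen}. The periagroup of type $(W,S)$ on nontrivial groups
$G_s$ is defined when $G_s$ and $G_t$ have order two for all $s,t$ with
$2<m_{st}<\infty$. It is the quotient of their free product by the relations
$aba\cdots=bab\cdots$, with $m_{st}$ letters on each side, for $s\neq t$,
$m_{st}<\infty$, $1\ne a\in G_s$ and $1\ne b\in G_t$. Periagroups of cyclic groups
are known as {\em Dyer groups}. Every periagroup is an admissible building
product, for every choice of the $X_s$ (Lemma~\ref{lem:peria}).

\medskip
\noindent{\bf Theorem~\ref{thm:regular}.}
{\em Let $G$ be an admissible building product.
\begin{itemize}
\item[(i)] $\geol(G,X)$ is regular if and only if every $\geol_s$ is regular.
\item[(ii)] $\geocl(G,X)$ is regular if and only if every $\geocl_s$ is regular,
and $\geol_s$ is regular whenever $m_{st}=\infty$ for some $t$.
\end{itemize}}
\medskip

The commutation in (r) cannot be dropped (Example~\ref{ex:cannon}). The next
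theorem has no regularity hypothesis.

\medskip
\noindent{\bf Theorem~\ref{thm:rational}.}
{\em Let $G$ be an admissible building product; for instance, any graph product.
\begin{itemize}
\item[(i)] If every $\geos_s$ is rational, then so is $\geos(G,X)$.
\item[(ii)] If every $\geocs_s$ is rational, and $\geos_s$ is rational whenever
$m_{st}=\infty$ for some $t$, then $\geocs(G,X)$ is rational.
\end{itemize}}
\medskip

The result of~\cite{ch} on amalgams is the case of a tree in part (i) of the
following.

\medskip
\noindent{\bf Theorem~\ref{thm:lattice}.}
{\em Let $G$ act on a locally finite building.
\begin{itemize}
\item[(i)] Suppose that $G$ is transitive on chambers with finite stabilizers, and
let $X$ be the set of nontrivial elements stabilizing some panel of a base
chamber. Then $\geocl(G,X)$ is regular.
\item[(ii)] Suppose that $G$ acts freely on chambers with finitely many orbits.
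Then the closed galleries of the quotient that are shortest among those
representing the same conjugacy class of $G$ form a regular language.
\end{itemize}}
\medskip

The geometric input is Theorem~\ref{thm:track}. Marquis~\cite{mar1} showed that
cyclic shifts take any element of a Coxeter group to a product $un$, where $u$
lies in a finite standard parabolic subgroup normalized by $n$, and lengths add
in the powers of $n$. (See also~\cite{hn,mar2}, and~\cite{bpr} for straight
displacements in thick buildings.) This produces what we call a straight
residue, but gives no control of its position. In
Section~\ref{sec:displacement} we show that a gallery realizing the minimal
displacement of an automorphism of any building is accompanied by straight
residues, at a distance bounded in terms of $(W,S)$ alone. A finite automaton can
guess these residues and use them to verify minimality. The theorems above are
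deduced in Section~\ref{sec:languages}, and Section~\ref{sec:open} lists two
questions that we leave open.

\section{Minimal displacement in buildings}\label{sec:displacement}

Our references for standard facts are~\cite{ab,bb}. Write $\ell$ for the length
function of $(W,S)$ and $\supp(w)$ for the set of letters in a reduced word for
$w$. A subset $I\subseteq S$ is {\em spherical} if $W_I=\langle I\rangle$ is
finite, and then $w_I$ is the longest element of $W_I$. A generator $s$ is
{\em right-angled} if $m_{st}\in\{2,\infty\}$ for all $t\ne s$.

We regard a building $\Delta$ of type $(W,S)$ as a set of chambers with a Weyl
distance $\delta$ and gallery metric $d=\ell\circ\delta$. The set of chambers on
minimal galleries from $C$ to $D$ is $[C,D]$. For an automorphism $g$ we put
$|g|_\Delta:=\min_Cd(C,gC)$. We use the following facts from
\cite[Chapter~5]{ab}.
\begin{itemize}
\item A gallery is minimal if and only if its type is reduced. Taking types is a
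bijection from the minimal galleries from $C$ to $D$ to the reduced words for
$\delta(C,D)$. In particular $B\in[C,D]$ is determined by $\delta(C,B)$.
\item $W$ is a building with $\delta(x,y)=x^{-1}y$. Every $\delta$-preserving map
from a subset of $W$ to $\Delta$ extends to a $\delta$-preserving map on $W$.
\item If $R$ is a residue of type $I$, each chamber $C$ has a {\em gate}
$\proj_RC\in R$, which lies in $[C,D]$ for all $D\in R$. The element
$\delta(C,R):=\delta(C,\proj_RC)$ is the shortest element of $\delta(C,D)W_I$, for
any $D\in R$.
\end{itemize}

Let $N(I,J)$ be the set of $n\in W$ such that $W_In=nW_J$ and $n$ is shortest in
this coset. Such an $n$ satisfies $n^{-1}In=J$, and
$N(I,J)N(J,K)\subseteq N(I,K)$. Residues $R,R'$ of types $I,J$ are {\em parallel}
if $\delta(C,C')\in W_In$ for some $C\in R$, $C'\in R'$ and $n\in N(I,J)$. Then
$\delta(C,R')=n$ for every $C\in R$, the projections between $R$ and $R'$ are
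inverse bijections, and we put $\delta(R,R'):=n$. If also $\delta(R',R'')=n'$ and
$\ell(nn')=\ell(n)+\ell(n')$, then $R$ and $R''$ are parallel,
$\delta(R,R'')=nn'$, and the projections compose.

A spherical residue $R$ is {\em straight} for $g$ if $gR$ is parallel to $R$ and
$n=\delta(R,gR)$ satisfies $\ell(n^m)=m\ell(n)$ for all $m\ge1$. We allow $n=1$.

\begin{theorem}\label{thm:track}
There is a constant $\kappa=\kappa(W,S)$ with the following property. Let $g$ be
an automorphism of a building $\Delta$ of type $(W,S)$, and let
$C_0,\dots,C_k=gC_0$ be a gallery with $k=|g|_\Delta$. Then there are spherical
residues $R_0,\dots,R_k$ such that:
\begin{itemize}
\item[(a)] $R_k=gR_0$, consecutive residues are parallel, and the elements
$n_i=\delta(R_{i-1},R_i)$ satisfy
\begin{equation}\label{eq:straight}
\ell\big((n_1\cdots n_k)^m\big)=m\big(\ell(n_1)+\dots+\ell(n_k)\big)
\quad\text{for all }m\ge1;
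\end{equation}
\item[(b)] $R_i$ lies in the ball of radius $\kappa$ about $C_i$;
\item[(c)] $R_i$ lies in the $(S\setminus U)$-residue of $C_i$, whenever $U$ is a
set of right-angled generators such that each $s\in U$ occurring in the type of
the gallery has $m_{st}=\infty$ for some $t$ that also occurs.
\end{itemize}
\end{theorem}

We give four lemmas before the proof. The first explains the use of straight
residues.

\begin{lemma}\label{lem:min}
Let $R$ be straight for $g$. Let $\rho$ be a $g$-invariant integer-valued metric
on $\Delta$ that is additive along minimal galleries. Then $\min_D\rho(D,gD)$ is
attained in $R$.
\end{lemma}

\begin{proof}
By additivity, gates are also gates for $\rho$. If $B,C\in R$ have gates $B',C'$
in $gR$, then
\[
\rho(B,B')+\rho(B',C')=\rho(B,C')=\rho(B,C)+\rho(C,C').
\]
Comparing this with the same equation for $C,B$ shows that $\tau:=\rho(B,B')$ is
independent of $B$. As $R$ is straight, each of its chambers is at $\rho$-distance
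$m\tau$ from $g^mR$.

Fix $D\in\Delta$ and put $D_m:=\proj_{g^mR}D$ for $m\ge0$. The integers
$\rho(D,D_m)-m\tau$ are nonincreasing in $m$ and bounded below by $-\rho(D,D_0)$.
So $\rho(D,D_{m+1})=\rho(D,D_m)+\tau$ for some $m$, and then the gate of $D_m$ in
$g^{m+1}R$ must be $D_{m+1}$. Since $gD_m\in g^{m+1}R$,
\[
\rho(D,gD_m)=\rho(D,D_m)+\tau+\rho(D_{m+1},gD_m)=\rho(D,D_m)+\rho(D_m,gD_m).
\]
Also $\rho(D,gD_m)\le\rho(D,gD)+\rho(D,D_m)$. Thus
$\rho(D_m,gD_m)\le\rho(D,gD)$, and $g^{-m}D_m\in R$ has the same displacement as
$D_m$.
\end{proof}

The other three lemmas concern the building $W$. Each reflection has a
{\em wall}, which divides $W$ into two half-spaces. The distance $d(x,y)$ counts
the walls separating $x$ from $y$, and $z\in[x,y]$ if and only if no wall
separates $z$ from both $x$ and $y$. We write $x\preceq y$ for $x\in[1,y]$. In this
order any two elements with an upper bound have a least upper bound. If all
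elements of $K\subseteq S$ are left descents of $y$, then $K$ is spherical and
$w_K\preceq y$.

Let $P$ be a conjugate of a finite $W_I$. A {\em $P$-wall} is the wall of a
reflection in $P$, and a {\em $P$-residue} is a residue with stabilizer $P$. Any
two $P$-residues are parallel. The walls that cut a $P$-residue $Q$ are exactly
the $P$-walls, and $\proj_Qx$ is the chamber of $Q$ not separated from $x$ by a
$P$-wall.

A wall is {\em close} to $x$ if its half-space missing $x$ is not properly
contained in another half-space missing $x$. Brink and Howlett~\cite{bh} proved
that only finitely many walls are close to $1$. It follows that the reduced
words, and the shortlex least reduced words, form regular languages (see~\cite{bh}
and \cite[Section~4.8]{bb}).

Given $w\in W$, a {\em shift} replaces a chamber $x$ by a chamber of $[x,wx]$. The
next lemma is essentially due to Marquis
\cite[Proposition~3.4 and the proof of Lemma~4.5]{mar1}.

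\begin{lemma}\label{lem:marquis}
For each $w\in W$, finitely many shifts lead from $1$ to a chamber $x$ in a
residue $R=xW_I$ that is straight for $w$. Writing $x^{-1}wx=un$ with $u\in W_I$
and $n=\delta(R,wR)$, we may assume that
$I=\bigcup_{j\ge0}n^j\supp(u)n^{-j}$.
\end{lemma}

\begin{proof}
Realize chambers as closed subsets of the Davis complex. By
\cite[Proposition~3.4]{mar1}, the chambers obtained by shifts from powers of $w$
cover a fixed point of $w$ or an entire axis of $w$. A wall either contains the
axis or meets it at most once \cite[Lemma~3.4]{noskov}. Let $p$ be the fixed
point, or a point of the axis lying only on walls that contain the axis. After
translating by a power of $w$, the point $p$ lies in a chamber $x$ obtained by
shifts from $1$.

The chambers containing $p$ form a spherical residue $R$, which is cut exactly by
the walls through $p$. These walls are permuted by $w$, and any other wall
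separates $w^jR$ from $w^{j+1}R$ for at most one $j$. So $R$ is straight. Finally
put $I':=\bigcup_{j\geq 0}n^j\supp(u)n^{-j}\subseteq I$. Then $u\in W_{I'}$ and
$n\in N(I',I')$, so $xW_{I'}$ is also straight, with the same $n$.
\end{proof}

The following finiteness statement is the source of the constant $\kappa$. Its
proof uses Deodhar's elements $w_Jw_K$~\cite{deodhar}, and is modelled on the
correspondence between shards and join-irreducible elements (see~\cite{reading}).

\begin{lemma}\label{lem:least}
Let $P$ be a conjugate of a finite $W_I$, and let $Y$ be the set of gates of $1$
in $P$-residues.
\begin{itemize}
\item[(i)] For $q\in Y$, the set $Y\cap[1,q]$ has a $\preceq$-least element
$\mu(q)$.
\item[(ii)] The set $\mu(Y)$ is finite.
\item[(iii)] If $P\le W_T$, then $\mu(Y)\subseteq W_T$.
\end{itemize}
\end{lemma}

\begin{proof}
An element $q$ lies in $Y$ if and only if no $P$-wall separates it from $1$ and
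$q^{-1}Pq=W_J$ for some $J\subseteq S$. We call $J$ the type of $q$.

(i) Multiplication by $q^{-1}$ maps $[1,q]$ onto $[1,q^{-1}]$ and reverses the
order. No element of $[1,q^{-1}]$ has a left descent in $J$. Hence the image of
$Y\cap[1,q]$ consists of the $x\preceq q^{-1}$ with $x^{-1}Jx\subseteq S$, that
is, with $x\preceq sx$ for all $s\in J$. Let $x,x'$ be two such elements and let
$y\preceq q^{-1}$ be their least upper bound. For $s\in J$ we have
$\ell(sy)>\ell(y)$, so $x\preceq sx\preceq sy$ and $x'\preceq sx'\preceq sy$.
Therefore $y\preceq sy$. The image is thus a finite set closed under least upper
bounds, and it has a greatest element.

Note that $\mu(a)=\mu(b)$ whenever $a,b\in Y$ and $b\preceq a$. Let $\cZ$ be the
finite set of walls that separate two elements of $P$.

\smallskip
\noindent{\em Claim.} Let $q\in Y$ have type $J$, and let $s$ be a right descent
of $q$ such that the wall between $q$ and $qs$ is not in $\cZ$. Then
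$K=J\cup\{s\}$ is spherical, and $qw_Jw_K$ is an element of $Y\cap[1,q]$ other
than $q$.
\smallskip

Indeed, this wall separates $q$ from $1$, and hence from $qw_Jq^{-1}\in P$. So $s$
is a left descent of $w_Jq^{-1}$. Since $q$ is shortest in $qW_J$, we have
$s\notin J$, and all elements of $J$ are also left descents of $w_Jq^{-1}$. Thus
$K$ is spherical and $qw_J$ is the longest element of $qW_K$. The shortest element
of this coset is $x=qw_Jw_K$. It satisfies $x\prec q$, and $x^{-1}Px=w_KW_Jw_K$ is
generated by a subset of $K$, so $x\in Y$. This proves the claim.

(ii) It suffices to show that $\mu(q)=\mu(q')$ when $q,q'\in Y$ are separated by
no wall of $\cZ$. We use induction on $d(q,q')$. Let $q\ne q'$ have types $J,J'$,
and let $s$ be a left descent of $n=q^{-1}q'\in N(J,J')$. Then $s\notin J$, and
all elements of $K=J\cup\{s\}$ are left descents of $w_Jn=nw_{J'}$. Hence $K$ is
spherical and $w_Jw_K\preceq n$. So $q'':=qw_Jw_K$ lies in $[q,q']$, differs from
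$q$, and belongs to $Y$, with type $J''=w_KJw_K$. Symmetrically,
$q=q''w_{J''}w_K$.

One of $q,q''$ is not the shortest element of $qW_K$. Call it $a$, call the other
one $b$, and let $t\in K$ be a right descent of $a$. Then $t$ is the only element
of $K$ outside the type of $a$. The element $a^{-1}b\in W_K\setminus\{1\}$ has no
left descent in the type of $a$, so $t$ is its left descent. The wall between $a$
and $at$ therefore separates $q$ from $q''$, and is not in $\cZ$. The claim gives
$b\preceq a$. Thus $\mu(q)=\mu(q'')$, which equals $\mu(q')$ by induction.

(iii) Suppose that $\mu(q)\notin W_T$. Take a minimal gallery from $1$ to $\mu(q)$
through the gate of $\mu(q)$ in $W_T$. Its last wall does not cut $W_T$, so is not
in $\cZ$. The claim now contradicts the minimality of $\mu(q)$.
\end{proof}

\begin{lemma}\label{lem:right}
Let $s\in S$ be right-angled. Then $s$ is conjugate to no other element of $S$,
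and the following hold.
\begin{itemize}
\item[(i)] If $s\in I$ in Lemma~\ref{lem:marquis}, then $s$ lies in $\supp(un)$
and commutes with every element of $\supp(un)$.
\item[(ii)] If a reflection $r$ is not conjugate to $s$ and its wall is close to
$1$, then $s\notin\supp(r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Counting occurrences of $s$ modulo $2$ is a homomorphism on $W$, which gives the
first assertion.

(i) By the first assertion, $s\in\supp(u)\subseteq\supp(un)$ and $n^{-1}sn=s$. As
$I$ is spherical, $s$ is central in $W_I$. So $un$ centralizes $s$. With
$T=\{t\mid m_{st}=2\}$ we have
$W=W_{S\setminus\{s\}}*_{W_T}(W_T\times\langle s\rangle)$, and $s$ fixes just one
vertex of the Bass--Serre tree. Hence the centralizer of $s$ is
$W_T\times\langle s\rangle$.

(ii) Let $M$ be the wall of $r$. If $s\in\supp(r)$, then the wall $M'$ of some
conjugate $r'\ne r$ of $s$ separates $1$ from $r$. If $\langle r,r'\rangle$ is
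finite, it is conjugate into a finite $W_K$, where $r'$ becomes the central
element $s$. Then $r$ commutes with $r'$ and preserves both sides of $M'$, which
is absurd. So $\langle r,r'\rangle$ is infinite, and one half-space of $M$ is not
cut by $M'$. The wall $rM'$ also separates $1$ from $r$. Replacing $M'$ by $rM'$
if necessary, we may take this half-space to be the one containing $r$. But then
$M$ is not close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:track}]
If $k=0$, take $R_0=\{C_0\}$. Otherwise put $w:=\delta(C_0,C_k)$ and
$c_i:=\delta(C_0,C_i)$, and extend $(c_i)$ to a bi-infinite gallery in $W$ by
$c_{i+k}=wc_i$. Let $1=x_0,x_1,\dots,x_h$ be the sequence of shifts given by
Lemma~\ref{lem:marquis}, with its data $R,I,u,n$. The stabilizer $P$ of $R$ is
normalized by $w$. A wall that is not a $P$-wall will be called {\em outer}.

\smallskip
\noindent{\em Step 1: lifting the shifts.}
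We construct chambers $D_0=C_0,D_1,\dots,D_h$ of $\Delta$ such that
$\delta(D_j,gD_j)=x_j^{-1}wx_j$ and this element has length $k$. Given $D_j$,
write $x_j^{-1}wx_j=ab$ with $a=x_j^{-1}x_{j+1}$, so that $\ell(a)+\ell(b)=k$. Let
$D_{j+1}\in[D_j,gD_j]$ satisfy $\delta(D_j,D_{j+1})=a$. There is a gallery of
length $k=|g|_\Delta$ from $D_{j+1}$ through $gD_j$ to $gD_{j+1}$. It must be
minimal, so $\delta(D_{j+1},gD_{j+1})=ba$ has length $k$, as required. The
$I$-residue $\widehat R$ of $D_h$ is parallel to $g\widehat R$, and
$\delta(\widehat R,g\widehat R)=n$. Note also that $\supp(un)=\supp(w)$.

\smallskip
\noindent{\em Step 2: the walls crossed by $(c_i)$.}
By Step 1 we have both $x_{j+1}\in[x_j,wx_j]$ and $wx_j\in[x_{j+1},wx_{j+1}]$. So,
for any wall, the sequence
\begin{equation}\label{eq:interlace}
\dots,\ w^mx_j,\ w^mx_{j+1},\ w^{m+1}x_j,\ w^{m+1}x_{j+1},\ \dots
\end{equation}
changes sides exactly as often as each of the subsequences $(w^mx_j)_m$ and
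$(w^mx_{j+1})_m$. Hence $(c_i)$ crosses each wall as often as $(w^mx_h)_m$ changes
sides. Since $R$ is straight, each outer wall is crossed at most once.

The reflections in the $P$-walls that are crossed generate $P$. To see this,
translate $x_h$ to $1$ and put $u_j=n^jun^{-j}$. The gate of $(un)^m$ in $W_I$ is
$u_0\cdots u_{m-1}$. The crossed $P$-walls therefore include all walls crossed by
the gallery from $1$ whose type is a concatenation of reduced words for
$u_0,u_1,\dots$. The reflections in these walls generate the same subgroup as the
letters of this type, namely $W_I$.

Let $M$ be a crossed $P$-wall. As $w$ permutes the finitely many $P$-walls, $M$ is
crossed at arbitrarily large positive and negative times. Fix $i$, and let $H$ be
the half-space of $M$ missing $c_i$. The gallery visits $H$ both before and after
time $i$. If a half-space $H'\supsetneq H$ missed $c_i$, its wall would be crossed
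twice, and so would be a $P$-wall. This is impossible, since distinct walls of a
finite reflection group do not have nested half-spaces. Thus $M$ is close to
$c_i$.

It follows that $P_i:=c_i^{-1}Pc_i$ is generated by reflections whose walls are
close to $1$. So $P_i$ belongs to a finite family of subgroups that depends only
on $(W,S)$. If $U$ is as in (c), then $I\cap U=\emptyset$ by
Lemma~\ref{lem:right}(i). Each reflection in $P_i$ is conjugate to an element of
$I$, so Lemma~\ref{lem:right}(ii) gives $P_i\le W_{S\setminus U}$.

\smallskip
\noindent{\em Step 3: residues in $W$.}
The {\em positive} side of an outer wall is the side containing $c_i$ for all
large $i$. If each of $Q,Q'$ is a chamber or a $P$-residue, write $Q\le Q'$ when
every outer wall with $Q$ on its positive side also has $Q'$ on its positive
side. This preorder is $w$-invariant, and is a partial order on $P$-residues. Each
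of the sequences \eqref{eq:interlace} changes sides of an outer wall at most once
and, by induction on $j$, ends on its positive side. Hence
\[
c_i\le c_{i+1}\qquad\text{and}\qquad
c_0=x_0\le x_1\le\dots\le x_h\le R\le wR.
\]
In particular $c_i\le c_k\le wR$ for $0\le i\le k$.

Let $c$ be a chamber and $Q'$ a $P$-residue with $c\le Q'$. The walls separating
$c$ from its gate in a $P$-residue are exactly the outer walls separating $c$ from
that residue. This gives the following two facts.
\begin{itemize}
\item[(I)] A $P$-residue $Q$ satisfies $c\le Q\le Q'$ if and only if
$\proj_Qc\in[c,\proj_{Q'}c]$.
\item[(II)] If $c'\le c$ is a chamber, then $c\in[c',\proj_{Q'}c]$.
\end{itemize}

Apply (I), and Lemma~\ref{lem:least} for $P_i$. For $0\le i\le k$ we find a least
$P$-residue $Q_i$ with $c_i\le Q_i\le wR$. By Step 2 and parts (ii) and (iii) of
that lemma, $Q_i$ lies in a ball about $c_i$ whose radius $\kappa$ depends only on
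$(W,S)$, and $Q_i\subseteq c_iW_{S\setminus U}$.

Since $c_{i-1}\le Q_i\le wR$, minimality gives $Q_{i-1}\le Q_i$. Since
$c_0\le R\le wR$, the residue $Q_0$ is also the least $P$-residue between $c_0$
and $R$. Translating by $w$ gives $Q_k=wQ_0$. The sequence $(Q_i)$, extended by
$Q_{i+k}=wQ_i$, is therefore nondecreasing, so no wall separates more than one
pair of consecutive terms. The gates of $1$ in these residues thus lie in order
on a minimal gallery. This is \eqref{eq:straight} for
$n_i:=\delta(Q_{i-1},Q_i)$.

\smallskip
\noindent{\em Step 4: returning to $\Delta$.}
We first show, by downward induction on $j$, that
\[
\delta(D_j,g^m\widehat R)=\delta(x_j,w^mR)\qquad(m=0,1).
\]
For $j=h$ both sides are $n^m$. Assume the equality for $j+1$. Let $z$ be the gate
of $x_{j+1}$ in $w^mR$, and $F$ the gate of $D_{j+1}$ in $g^m\widehat R$. By (II),
lengths add in the product $(x_j^{-1}x_{j+1})(x_{j+1}^{-1}z)$, so
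$\delta(D_j,F)=x_j^{-1}z$. Passing to the shortest element of $x_j^{-1}zW_I$ gives
the equality for $j$.

Now let $z_m$ be the gate of $1$ in $w^mR$ and $F_m$ the gate of $C_0$ in
$g^m\widehat R$, so that $\delta(C_0,F_m)=z_m$. By (I),
$\ell(z_1)=\ell(z_0)+\ell(n)$. The gate of $F_0$ in $g\widehat R$ is therefore
$F_1$, and $F_0\in[C_0,F_1]$. Put $q:=\proj_{Q_0}1$, so that
$q\preceq z_0\preceq z_1$. Let $B\in[C_0,F_0]$ be the chamber with
$\delta(C_0,B)=q$.

By (II), the gallery $c_0,\dots,c_k$, followed by a minimal gallery from $w$
through $wq$ to $wz_0$, is minimal. In $\Delta$ there is a gallery of the same
type that starts with $C_0,\dots,C_k$ and continues through $gB$ to $gF_0$. Hence
there is a $\delta$-preserving map $\iota:W\to\Delta$ with
\[
\iota(c_i)=C_i\quad(0\le i\le k),\qquad\iota(wq)=gB,\qquad\iota(wz_0)=gF_0.
\]
The last equation gives $\iota(wR)\subseteq g\widehat R$, and so
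$\iota(z_1)=F_1$. Both $\iota(q)$ and $B$ lie in $[C_0,F_1]$ at Weyl distance $q$
from $C_0$, so $\iota(q)=B$.

Let $R_i$ be the residue that contains $\iota(Q_i)$ and has the same type as
$Q_i$. Then $R_0\ni B$ and $R_k\ni gB$ have the same type, so $R_k=gR_0$. The
remaining assertions follow from Step 3, since $\iota$ preserves $\delta$.
\end{proof}

We now turn these residues into an automaton. Let $\cA$ be a finite directed
graph whose vertices are chambers of $\Delta$. Suppose that each edge $e$, from
$C$ to $C'$ say, carries an automorphism $g_e$ with $d(C,g_eC')\le1$. For a closed
path $e_1\cdots e_k$ based at $C_0$, put $g_i:=g_{e_1}\cdots g_{e_i}$ and
$g:=g_k$, and let $C_i$ be the image under $g_i$ of the terminal vertex of $e_i$.
The path is {\em taut} if $k=|g|_\Delta$. In that case $C_0,\dots,C_k=gC_0$ is a
minimal gallery.

\begin{proposition}\label{prop:automaton}
Let $\cR$ be a finite set of finite spherical residues. Let $L(\cR)$ be the set of
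taut closed paths in $\cA$ for which there are residues $R_i\in g_i\cR$ satisfying
Theorem~\ref{thm:track}(a). Then $L(\cR)$ is regular. In particular, if $\Delta$
is locally finite, the taut closed paths form a regular language.
\end{proposition}

\begin{proof}
We may ignore the empty path. Consider the finite alphabet of triples $(V,e,V')$,
where $e$ is an edge, $V,V'\in\cR$, and $V$ is parallel to $g_eV'$. Each triple
determines an element $\delta(V,g_eV')$, for which we fix a reduced word, and a
bijection $g_e^{-1}\circ\proj_{g_eV'}:V\to V'$. The words
\[
(V_0,e_1,V_1)(V_1,e_2,V_2)\cdots(V_{k-1},e_k,V_k)
\]
with $e_1\cdots e_k$ closed and $V_k=V_0$ form a regular language. For such a word
put $R_i=g_iV_i$, and let $n_i$ and $\psi_i$ be the element and the bijection of
the $i$th triple. It suffices to show that the words which satisfy
\eqref{eq:straight} and have a taut path form a regular language, since $L(\cR)$
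is its image under the homomorphism $(V,e,V')\mapsto e$.

Let $v$ be the concatenation of the words fixed for $n_1,\dots,n_k$.
Condition~\eqref{eq:straight} says that all powers of $v$ are reduced. This
depends only on the image of $v$ in the finite syntactic monoid of the language
of reduced words, so it is a regular condition.

Suppose that it holds. Then $R_0$ is straight for $g$, and the projection
$R_0\to gR_0$ is $g\psi$, where $\psi=\psi_k\circ\dots\circ\psi_1$. So
$d(D,gD)=\sum_i\ell(n_i)+d(\psi D,D)$ for $D\in R_0$. By Lemma~\ref{lem:min}, the
path is taut if and only if
\begin{equation}\label{eq:test}
k-\sum_{i=1}^k\ell(n_i)=\min_{D\in V_0}d(\psi D,D).
\end{equation}
Along a taut path we have
\[
j-\sum_{i\le j}\ell(n_i)=d(C_0,C_j)-d(R_0,R_j),
\]
which is bounded in absolute value by a constant depending only on $\cA$ and
$\cR$. A finite automaton can store this number, rejecting if it exceeds the
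bound, together with $V_0$ and the bijection $\psi_j\circ\dots\circ\psi_1$. It can
therefore test~\eqref{eq:test}.

For the last assertion, let $\cR$ consist of the spherical residues contained in
the $\kappa$-ball about some vertex of $\cA$, and apply Theorem~\ref{thm:track}.
\end{proof}

\section{Geodesic conjugacy languages and series}\label{sec:languages}

We begin with the consequence of Section~\ref{sec:displacement} for lattices.

\begin{theorem}\label{thm:lattice}
Let $G$ act on a locally finite building $\Delta$.
\begin{itemize}
\item[(i)] Suppose that $G$ is transitive on chambers with finite stabilizers, and
let $X$ be the set of nontrivial elements stabilizing some panel of a base
chamber $C$. Then $\geocl(G,X)$ is regular.
\item[(ii)] Suppose that $G$ acts freely on chambers with finitely many orbits.
Then the closed galleries of the quotient that are shortest among those
representing the same conjugacy class of $G$ form a regular language.
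\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\cA$ have the single vertex $C$ and one loop for each element of $X$. We
have $|g|=d(C,gC)$ if $gC\ne C$, and $|g|\le1$ otherwise. So a word of length at
least $2$ lies in $\geocl(G,X)$ if and only if it is taut.

(ii) Let the vertices of $\cA$ be representatives of the orbits of chambers. For
vertices $C,C'$ and each $g\in G$ with $gC'$ adjacent to $C$, take an edge from
$C$ to $C'$ carrying $g$. The closed paths in $\cA$ are the closed galleries of
the quotient, and the galleries in the statement are the taut ones.

In both cases Proposition~\ref{prop:automaton} applies.
\end{proof}

Our main result allows infinite vertex groups.

\begin{theorem}\label{thm:regular}
Let $G$ be an admissible building product.
\begin{itemize}
\item[(i)] $\geol(G,X)$ is regular if and only if every $\geol_s$ is regular.
\item[(ii)] $\geocl(G,X)$ is regular if and only if every $\geocl_s$ is regular,
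and $\geol_s$ is regular whenever $m_{st}=\infty$ for some $t$.
\end{itemize}
\end{theorem}

The proof requires some preparation. A {\em syllable word} is a sequence
$b=b_1\cdots b_k$ with $b_j\in G_{s_j}\setminus\{1\}$. Its {\em length} is $k$ and
its {\em type} is $s_1\cdots s_k$. A {\em braid move} replaces a subword of type
$sts\cdots$ and length $m_{st}$ by one of type $tst\cdots$ and length $m_{st}$
with the same product. In a building product syllable words describe galleries,
so each braid move on the type lifts uniquely. We use Tits' theorem: any two
reduced words for an element of $W$ are related by braid moves, and braid moves
take any nonreduced word to a word with two equal consecutive letters.

\begin{lemma}\label{lem:peria}
Let $G$ be generated by nontrivial subgroups $G_s$, $s\in S$. Suppose that braid
moves on types lift to syllable words, and that every syllable word of reduced
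type is a shortest syllable word for its product. Then $G$ is a building product
of the $G_s$. In particular, periagroups are admissible building products.
\end{lemma}

\begin{proof}
By Tits' theorem, a syllable word is shortest exactly when its type is reduced.
Let $b,b'$ be shortest words for $g$, of length $k\geq1$, with $b_1\in G_s$. The
word $b_1^{-1}b'$ is not shortest, so after braid moves we may assume that
$b_1'\in G_s$. If $b_1'\ne b_1$, then $(b_1^{-1}b_1')b_2'\cdots b_k'$ has reduced
type and length $k$, although it equals $b_2\cdots b_k$ in $G$. So $b_1'=b_1$. By
induction the types of $b$ and $b'$ represent the same element $\omega(g)\in W$.

Let $1\ne a\in G_s$. If $s$ is not a left descent of $\omega(g)$, then
$\omega(ag)=s\omega(g)$. Otherwise $g$ has a shortest word beginning with some
$b_1\in G_s$, and $\omega(ag)$ is $s\omega(g)$ for $a=b_1^{-1}$ and $\omega(g)$
for all other $a$. Also $\omega(g)=1$ only for $g=1$. These are the axioms of a
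building \cite[Definition~5.1]{ab} for $\delta(g,h):=\omega(g^{-1}h)$.

In a periagroup, braid moves lift by definition. Genevois proved that a syllable
word which cannot be shortened by braid moves and by merging consecutive
syllables of the same type is shortest (\cite[Section~5]{gen}; see also
\cite[Section~6.2]{cg}). This applies to every word of reduced type. For
admissibility, take $S_f=\{s\mid G_s\text{ has order }2\}$.
\end{proof}

From now on $G$ is an admissible building product. We identify the chambers of
its building $\Delta$ with $G$, so that the residues of type $I$ are the cosets of
$G_I:=\langle G_s\mid s\in I\rangle$. The {\em weight} $\|b\|$ of a syllable word
is the sum of the lengths of its syllables over the sets $X_s$. A braid move
involving a type in $S_r$ interchanges two commuting syllables, and any other
braid move involves only syllables of weight $1$. So braid moves preserve weight.

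If $b$ has reduced type, then any word over $X$ for the same element can be taken
to $b$ by braid moves and by merging or cancelling consecutive syllables of the
same type. These operations do not increase weight. Hence
\begin{equation}\label{eq:weight}
|b|=\|b\|\quad\text{whenever $b$ has reduced type.}
\end{equation}
In particular the word metric $\rho$ of $(G,X)$ is additive along minimal
galleries, and gates are gates for $\rho$. The projection onto $G_I$ therefore
does not increase $\rho$, and it commutes with the action of $G_I$. So
\begin{equation}\label{eq:parabolic}
|g|_c=\min\{|x^{-1}gx|\mid x\in G_I\}\quad\text{for }g\in G_I.
\end{equation}

A syllable word $b$ is {\em taut} if its length is $|b|_\Delta$. It is
{\em separated} if, when its type is read cyclically, each occurrence of a letter
$s\in S_r$ is followed by some $t$ with $m_{st}=\infty$ before the next occurrence
of $s$ (which may be the same one).

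\begin{lemma}\label{lem:taut}
A separated syllable word $b$ satisfies $\|b\|=|b|_c$ if and only if it is taut.
Whether this holds is unaffected by replacing syllables of types in $S_r$ by other
syllables of the same types.
\end{lemma}

\begin{proof}
Braid moves and cyclic permutations preserve length, weight and conjugacy class.
They also preserve separation, since a braid move involving $s\in S_r$ moves $s$
past a commuting letter, and any other braid move rewrites a subword without $s$
and keeps its set of letters. If two words differ only in their syllables of types
in $S_r$, this remains true after the same move is applied to both. We may
therefore apply these moves freely.

Suppose that they can produce two consecutive syllables of the same type. By
separation this type is in $S_f$. Merging the two syllables lowers both the length
and the weight, so neither property holds. This case depends only on the type of
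$b$.

Otherwise every type that can be produced is reduced, and the shifts in
Lemma~\ref{lem:marquis} can be carried out by our moves. So we may assume that
$b=b'b''$, where the types of $b'$ and $b''$ are reduced words for $u$ and $n$. The
residue $G_I$ is straight for $b$, and $I\subseteq S_f$ by
Lemma~\ref{lem:right}(i).

Write $x\in G_I$ as a syllable word of reduced type. Since $n\in N(I,I)$, braid
moves take $b''x$ to a word $x^\sharp b''_x$, where $x^\sharp$ is a word over
$G_I$ of the same length as $x$, and $b''_x$ has the same type as $b''$. Then
$\|b''_x\|=\|b''\|$ and $x^{-1}bx=(x^{-1}b'x^\sharp)\,b''_x$. Putting
$e(x):=d(1,x^{-1}b'x^\sharp)$ and using \eqref{eq:weight}, we obtain
\[
d(x,bx)=e(x)+\ell(n),\qquad\rho(x,bx)=e(x)+\|b''\|.
\]
By Lemma~\ref{lem:min} for $d$ and for $\rho$, each of the two properties is
equivalent to $e(1)=\min_{x\in G_I}e(x)$. Finally $x^\sharp$, and hence $e(x)$,
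does not depend on the values of the syllables of types in $S_r$.
\end{proof}

For $s\in S_r$ we use the homomorphism $\pi_s:X^*\to(X_s\cup\{\$\})^*$
of~\cite{ch}. It fixes the letters of $X_s$, deletes those of $X_t$ if $m_{st}=2$,
and sends those of $X_t$ to $\$$ if $m_{st}=\infty$. As in~\cite{ch}, put
\[
\widetilde U_s:=\{u_0\$u_1\cdots\$u_m\mid m\ge1,\ u_j\in X_s^*,\
u_1,\dots,u_{m-1},u_mu_0\in\geol_s\}.
\]
Let $A:=S_r\cup\bigcup_{s\in S_f}X_s$. Let $\theta:X^*\to A^*$ replace each letter
of $X_s$ by $s$ for $s\in S_r$, and fix the other letters. We also write $\pi_s$
for the induced map $A^*\to\{s,\$\}^*$.

\begin{proposition}\label{prop:description}
There are regular languages $L,\widetilde L\subseteq A^*$ such that
\begin{align*}
\geol(G,X)&=\theta^{-1}(L)\cap\bigcap_{s\in S_r}
   \pi_s^{-1}\big(\geol_s(\$\geol_s)^*\big),\\
\geocl(G,X)&=\theta^{-1}(\widetilde L)\cap\bigcap_{s\in S_r}
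   \pi_s^{-1}\big(\geocl_s\cup\widetilde U_s\big).
\end{align*}
\end{proposition}

For graph products these formulas hold with $L=\widetilde L=A^*$, by
\cite[Propositions~3.3 and~3.5]{ch}. No hypothesis on the languages of the vertex
groups is made here.

\begin{proof}
For $v\in A^*$, obtain $\sigma(v)$ by deleting each occurrence of a letter
$s\in S_r$ whose predecessor in $\pi_s(v)$ is $s$. Let $L$ be the set of $v$ for
which $\sigma(v)$ has reduced type. The map $\sigma$ is computed by a finite
transducer, so $L$ is regular.

Given $y\in X^*$, work from left to right and commute each letter whose image is
deleted from $\theta(y)$ leftwards until it meets its predecessor. This changes
neither the element, nor the length, nor any $\pi_s(y)$. The result is a product of
blocks, one for each letter of $\sigma(\theta(y))$, and the blocks of type
$s\in S_r$ are the maximal nonempty $X_s$-subwords of $\pi_s(y)$. If some block is
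not geodesic, neither is $y$. Otherwise the blocks form a syllable word of weight
$l(y)$. If its type is reduced, $y$ is geodesic by~\eqref{eq:weight}. If not,
braid moves produce consecutive syllables of the same type. Any two occurrences of
$s\in S_r$ have between them a letter $t$ with $m_{st}=\infty$, and braid moves
preserve this property. So the repeated type is in $S_f$, and $y$ can be
shortened. This proves the first formula.

For the second, let $Z(v)$ be the set of $s\in S_r$ for which $\pi_s(v)$ is
nonempty and contains no $\$$. Obtain $\tilde\sigma(v)$ from $v$ by deleting each
occurrence of a letter $s\in S_r$ whose {\em cyclic} predecessor in $\pi_s(v)$ is
$s$. In particular all letters of $Z(v)$ are deleted. Fix an element of $X_s$ for
each $s\in S_r$, so that words over $A$ become syllable words. Then
$\tilde\sigma(v)$ is separated: if $s\in S_r$ is retained, the first letter $t$
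cyclically following it with $m_{st}=\infty$ is retained too, and precedes the next
retained $s$. Put
\[
\widetilde L:=\{v\in A^*\mid\tilde\sigma(v)\text{ is taut}\}.
\]

Let $\cA$ have the single vertex $1$ and one loop for each letter of $A$. Let $\cR$
be the set of spherical residues contained both in $G_{S_f}$ and in the
$\kappa$-ball about $1$. This is a finite set of finite residues. By
Theorem~\ref{thm:track} with $U=S_r$, a separated word over $A$ is taut if and only
if it lies in $L(\cR)$. Thus $\widetilde L=\tilde\sigma^{-1}(L(\cR))$. The map
$\tilde\sigma$ is computed by a nondeterministic finite transducer, which guesses
the last letter of each $\pi_s(v)$ and checks its guesses at the end. So
$\widetilde L$ is regular by Proposition~\ref{prop:automaton}.

Let $y\in X^*$, $v=\theta(y)$ and $Z=Z(v)$. The letters with types in $Z$ commute
with all letters of $y$ of other types, and we collect them at the front. For each
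$s\in S_r\setminus Z$ occurring in $v$, write $\pi_s(y)=u_0\$\cdots\$u_m$. If $u_0$
and $u_m$ are both nonempty, commute the letters of $u_0$ to the front and permute
them cyclically to the end. Then collect blocks as before. This gives a conjugate
of $y$, of the same length, of the form
\[
\Big(\prod_{s\in Z}\pi_s(y)\Big)\,y'.
\]
Here $y'$ has one block for each letter of $\tilde\sigma(v)$, and its blocks of type
$s\in S_r$ are the nonempty words among $u_1,\dots,u_{m-1},u_mu_0$.

Let $T$ be the set of types in $y'$. Then $G_{Z\cup T}$ is the direct product of
$G_T$ and the groups $G_s$ with $s\in Z$, and lengths add over the factors
by~\eqref{eq:weight}. By \eqref{eq:parabolic}, $y\in\geocl(G,X)$ if and only if
$\pi_s(y)\in\geocl_s$ for all $s\in Z$ and $y'\in\geocl(G,X)$. By
Lemma~\ref{lem:taut}, the last condition holds if and only if all blocks of $y'$
are geodesic and $\tilde\sigma(v)$ is taut. For $s\in S_r$ not occurring in $v$ the
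condition $\pi_s(y)\in\geocl_s\cup\widetilde U_s$ holds automatically. This proves
the second formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
If $\geol_s$ is regular, then so is $\widetilde U_s$: as in~\cite{ch}, one guesses
the state reached by an automaton for $\geol_s$ after reading $u_m$. If no $m_{st}$
is infinite, then $\pi_s$ never produces $\$$, and $\widetilde U_s$ may be omitted.
Sufficiency in (i) and (ii) now follows from Proposition~\ref{prop:description}.

Conversely, \eqref{eq:weight} and \eqref{eq:parabolic} give
$\geol_s=\geol(G,X)\cap X_s^*$ and $\geocl_s=\geocl(G,X)\cap X_s^*$. Suppose that
$m_{st}=\infty$, and fix $a\in X_t$. If $u\in\geol_s$ is nonempty, then all powers
of $ua$ are geodesic by \eqref{eq:weight}, which forces $ua\in\geocl(G,X)$. So the
nonempty words of $\geol_s$ are exactly the nonempty $u\in X_s^*$ with
$ua\in\geocl(G,X)$. Hence $\geol_s$ is regular if $\geocl(G,X)$ is.
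\end{proof}

\begin{corollary}\label{cor:coxeter}
Let $G$ be a finitely generated Coxeter group or Dyer group with its standard
generators, or an admissible building product with $S=S_f$. Then $\geocl(G,X)$ is
regular. Moreover the series $\sum z^{|g|}$, taken over the elements $g$ of minimal
length in their conjugacy classes, is rational.
\end{corollary}

\begin{proof}
The vertex groups are finite or cyclic, so Theorem~\ref{thm:regular} applies. Each
element has a unique syllable word whose type is a shortlex least reduced word.
Writing each syllable in shortlex normal form over $X_s$ gives a regular set of
normal forms, which are geodesic by \eqref{eq:weight}. Its intersection with
$\geocl(G,X)$ is regular and has the stated growth series.
\end{proof}

\begin{example}\label{ex:cannon}
Let $H=\Z^2\rtimes\langle t\rangle$, where the involution $t$ interchanges a basis
$a,b$. Cannon showed that the geodesic language of $H$ over
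$\{a,a^2,ab\}^{\pm1}\cup\{t\}$ is not regular \cite[p.~268]{ns}. Let $G=H*\Z/2\Z$,
with one further generator. By Theorem~\ref{thm:regular} for this free product,
neither $\geol$ nor $\geocl$ is regular for $G$.

On the other hand, Lemma~\ref{lem:peria} shows that $G$ is a building product of
$G_1=\Z^2$, $G_2=\langle t\rangle$ and $G_3=\Z/2\Z$, with $m_{12}=2$ and
$m_{13}=m_{23}=\infty$. These vertex groups are abelian, so $\geol_s=\geocl_s$ is
regular for each of them~\cite{chhr}. Thus both parts of
Theorem~\ref{thm:regular} fail if the condition $[G_s,G_t]=1$ is removed from (r).
\end{example}

We next pass from languages to series.

\begin{theorem}\label{thm:rational}
Let $G$ be an admissible building product; for instance, any graph product.
\begin{itemize}
\item[(i)] If every $\geos_s$ is rational, then so is $\geos(G,X)$.
\item[(ii)] If every $\geocs_s$ is rational, and $\geos_s$ is rational whenever
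$m_{st}=\infty$ for some $t$, then $\geocs(G,X)$ is rational.
\end{itemize}
\end{theorem}

\begin{proof}
We use Sch\"utzenberger's recognizable series (see~\cite{br}). A function
$f:A^*\to\mathbb C$ is {\em recognizable} if $f=\Lambda\circ N$, where $N$ is a
homomorphism from $A^*$ to the multiplicative monoid of a matrix algebra and
$\Lambda$ is a linear functional. Direct sums and tensor products show that linear
combinations and pointwise products of recognizable functions are recognizable. So
is the indicator function of a regular language. For recognizable $f$, the series
\[
\sum_{v\in A^*}f(v)z^{l(v)}
=\Lambda\Big(\big(\mathrm{Id}-z\textstyle\sum_{a\in A}N(a)\big)^{-1}\Big)
\]
is rational.

Let $\phi_s(j)$ and $\tilde\phi_s(j)$ be the coefficients of $z^j$ in $\geos_s$ and
$\geocs_s$. For $s\in S_r$ and $v\in A^*$ with
$\pi_s(v)=s^{j_0}\$s^{j_1}\cdots\$s^{j_m}$, put
\[
f_s(v):=\prod_{i=0}^m\phi_s(j_i),\qquad
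\tilde f_s(v):=\begin{cases}
\tilde\phi_s(j_0)&\text{if }m=0,\\
\phi_s(j_m+j_0)\prod_{i=1}^{m-1}\phi_s(j_i)&\text{if }m\ge1.
\end{cases}
\]
By Proposition~\ref{prop:description}, the numbers of words of $\geol(G,X)$ and of
$\geocl(G,X)$ in $\theta^{-1}(v)$ are, respectively,
\[
1_L(v)\prod_{s\in S_r}f_s(v)\qquad\text{and}\qquad
1_{\widetilde L}(v)\prod_{s\in S_r}\tilde f_s(v).
\]
As $\theta$ preserves length, it suffices to show that $f_s$ is recognizable in
case (i), and that $\tilde f_s$ is recognizable in case (ii).

For square matrices $M,E$ of the same size, let $N_s[M,E]$ be the homomorphism
given by $\pi_s$ followed by $s\mapsto M$, $\$\mapsto E$. If $\geos_s$ is rational,
there are a row vector $\alpha_s$, a matrix $M_s$ and a column vector $\beta_s$ with
$\phi_s(j)=\alpha_sM_s^j\beta_s$ for all $j\ge0$. If $\geocs_s$ is rational, choose
$\tilde\alpha_s,\widetilde M_s,\tilde\beta_s$ in the same way. Put
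$N_s:=N_s[M_s,\beta_s\alpha_s]$. Then
\begin{align*}
f_s(v)&=\alpha_sN_s(v)\beta_s,\\
\tilde f_s(v)&=\tr N_s(v)-\tr N_s[M_s,0](v)
   +\tilde\alpha_s\,N_s[\widetilde M_s,0](v)\,\tilde\beta_s.
\end{align*}
The first identity is immediate. In the second, the two traces cancel if $m=0$. If
$m\ge1$, the last two terms vanish, and cyclic invariance of the trace gives
\[
\tr N_s(v)=(\alpha_sM_s^{j_m+j_0}\beta_s)\prod_{i=1}^{m-1}\alpha_sM_s^{j_i}\beta_s.
\]
If no $m_{st}$ is infinite, then $m=0$ for every $v$, so the last term alone equals
$\tilde f_s(v)$ and no hypothesis on $\geos_s$ is needed.
\end{proof}

\begin{example}\label{ex:formula}
For a graph product we may take $S=S_r=A$ and $L=\widetilde L=A^*$. The counting
formulas above then show that $\geos(G,X)$ and $\geocs(G,X)$ depend only on the
graph and on the series of the vertex groups. In the rational case they are
explicit. For instance,
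\[
\geos(G,X)=\Big(\bigotimes_{s\in S}\alpha_s\Big)
\Big(\mathrm{Id}-z\sum_{t\in S}\bigotimes_{s\in S}N_s(t)\Big)^{-1}
\Big(\bigotimes_{s\in S}\beta_s\Big),
\]
where $N_s(t)$ is $M_s$ if $t=s$, the identity if $t$ is adjacent to $s$, and
$\beta_s\alpha_s$ otherwise.
\end{example}

\section{Open questions}\label{sec:open}

For a lattice with several orbits of chambers, Theorem~\ref{thm:lattice}(ii)
concerns galleries and not a word metric, and our argument does not supply a
generating set.

\begin{question}
Does every group acting properly and cocompactly on a locally finite building have
a finite generating set for which $\geocl$ is regular?
\end{question}

In Example~\ref{ex:cannon}, conjugation by $t$ does not preserve the generators of
$\Z^2$, so braid moves change weights. Our proofs use commutation for more than the
preservation of weights.

\begin{question}
Let $G$ be a building product in which braid moves preserve weight. If $\geol_s$
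and $\geocl_s$ are regular for all $s$, must $\geocl(G,X)$ be regular?
\end{question}

\end{document}
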